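\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\TL}{\mathcal{T}_\Lambda}
\newcommand{\Up}{\mathcal{U}^\pi_\Lambda}
\newcommand{\Wp}{\mathcal{W}^\pi}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defin}[lemma]{Definition}

\title{A closed formula for bidiagonal coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\TL$ be the set of real symmetric tridiagonal $n\times n$ matrices
with a prescribed simple spectrum.
Leite, Saldanha and Tomei covered $\TL$ by $n!$ open dense sets,
each diffeomorphic to $\RR^{n-1}$ through \emph{bidiagonal coordinates}.
We give a short proof of their theorem, based on one factorization of the
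matrix $(T-d_{k+1}I)\cdots(T-d_nI)$, where the $d_j$ are the eigenvalues.
It yields polynomial inequalities for the chart domains
and a closed formula for the charts.
Neither inverse spectral theory nor regularity of eigenvectors is used,
and the fact that $\TL$ is a manifold is part of the conclusion.
\end{abstract}

\medbreak
{\noindent\bf Keywords:} tridiagonal matrices, isospectral manifolds,
bidiagonal coordinates, principal minors.

\smallbreak
{\noindent\bf MSC-class:} 15A18; 15A29; 65F18.

\section{Introduction}

Let $\Lambda=\diag(\lambda_1,\ldots,\lambda_n)$, $\lambda_1<\cdots<\lambda_n$,
and denote by $\TL$ the set of real symmetric tridiagonal matrices
with these eigenvalues.
Our aim is to simplify the proof of the main result of
Leite, Saldanha and Tomei (\cite{LST}):
$\TL$ has an atlas of diffeomorphisms $\psi_\pi:\Up\to\RR^{n-1}$, $\pi\in S_n$,
whose domains are open and dense.
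Unlike the classical norming constants (\cite{Moser}),
these charts reach the matrices with vanishing off-diagonal entries,
which is where $QR$ iterations and Toda flows have their limits.

The charts are defined through eigenvectors.
List the eigenvalues as $d_i=\lambda_{\pi(i)}$ and put $D=\diag(d_1,\ldots,d_n)$.
The domain $\Up$ consists of the matrices $T=Q^*DQ$ in $\TL$ for which
the orthogonal matrix $Q$ can be chosen with positive leading principal minors.
If $Q=LU$ is the triangular factorization, then $L^{-1}DL$ is bidiagonal,
and $\psi_\pi(T)$ is its subdiagonal $(\beta_1,\ldots,\beta_{n-1})$.

That $\psi_\pi$ is a bijection takes only a few lines.
The rest of the proof in \cite{LST} draws on four separate sources.
The manifold structure of $\TL$ is quoted from \cite{Tomei}.
Openness of the domains and smoothness of the charts rest, tacitly,
on the regular dependence of $Q$ on $T$.
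The covering property comes from Gaussian elimination with pivoting.
Density, the longest part, goes through the reconstruction of a Jacobi matrix
from its norming constants, by Vandermonde matrices and Krylov spaces,
followed by conjugation by sign matrices
and the description of $\TL$ as a union of closed cells.

Here all four are replaced by Lemma \ref{lemma:minor},
which concerns the first $k$ columns of $(T-d_{k+1}I)\cdots(T-d_nI)$.
Let $\delta_k(T)$ be the leading $k\times k$ minor of this product,
normalized so that $\delta_k(D)=1$.
It is a polynomial in the entries of $T$, and we show that
\[
\Up=\{T\in\TL \;|\; \delta_1(T),\ldots,\delta_n(T)>0\},\qquad
\beta_k=T_{k+1,k}\,\frac{\sqrt{\delta_{k-1}(T)\,\delta_{k+1}(T)}}{\delta_k(T)}.
\]
Eigenvectors have disappeared from both expressions.
Openness, smoothness and the manifold structure can be read from them.
The covering property and density follow because the same $k$ columns
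are in echelon form when no entry $T_{i+1,i}$ vanishes.

The maps, and the Hessenberg argument showing that they are mutually inverse,
are those of \cite{LST}, where the bidiagonal form is traced
to Terwilliger's work on Leonard pairs.
We keep that step and claim no novelty for it.
Later treatments (\cite{MT1}, \cite{LSMT}, \cite{MT2})
reach much larger classes of matrices.
In the most elementary one, \cite{LSMT}, charts are built on the whole
conjugacy class of $\Lambda$, using its manifold structure and pivoting,
and are then restricted to band matrices.
Since $\TL$ has positive codimension in that class for $n\ge3$,
density in $\TL$ is a separate matter on this route.

The ingredients of our lemma are classical.
The nonvanishing of the leading minors of $Q$ for unreduced matrices
goes back to Parlett (\cite{Parlett}),
and following the last nonzero coordinate of a vector is a standard device
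in the theory of the $QR$ algorithm (\cite{Watkins}).
Expressions for squared entries and minors of $Q$ that avoid eigenvectors
are surveyed in \cite{DPTZ}.
Quotients of three consecutive minors are familiar
from the solution of the Toda lattice (\cite{Kostant}),
and \cite{LST0} computes the ratios $T_{k+1,k}/\beta_k$ recursively from $\beta$.
What we have not found in earlier work is the formula above for $\beta$
in terms of $T$, and its use to prove the theorem.

Section 2 contains the lemma.
The proof is completed in Section 3, with Lemma \ref{lemma:domains}
and Theorem \ref{theo:atlas}.
What follows the theorem is not needed for it:
we give an example, recover the other basic properties of the charts
and, in Section 4, read from the formula
the linearization of $QR$ steps and Toda flows.

\section{Minors of tridiagonal matrices}

Write $\Tt$ for the vector space of real symmetric tridiagonal
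$n\times n$ matrices, and $b_k=T_{k+1,k}$ for the subdiagonal entries of $T\in\Tt$.
We call $T$ \emph{unreduced} if no $b_k$ is zero.
For a square matrix $M$, $M^*$ is the transpose and
$M_{[k]}$ is the upper left $k\times k$ block.
The numbers $\det M_{[k]}$ are the \emph{leading minors}, with $\det M_{[0]}=1$.

Besides the spectral theorem, we use two textbook factorizations.
An invertible matrix is uniquely a product $QR$,
with $Q$ orthogonal and $R$ upper triangular with positive diagonal;
the Gram--Schmidt formulae show that the factors are smooth.
A matrix $M$ has positive leading minors if and only if $M=LU$,
with $L$ lower unipotent (lower triangular with ones on the diagonal)
and $U$ upper triangular with positive diagonal.
Such an $M$ is called \emph{$LU$-positive}, and $\det M_{[k]}=U_{11}\cdots U_{kk}$.

\begin{defin}
Let $D=\diag(d_1,\ldots,d_n)$ have distinct real diagonal entries.
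For $0\le k\le n$ and $T\in\Tt$, put
\[
p_k(x)=\prod_{j>k}(x-d_j),\qquad
\delta_k(T)=\frac{\det\,(p_k(T))_{[k]}}{p_k(d_1)\cdots p_k(d_k)}.
\]
\end{defin}

Each $\delta_k$ is a polynomial function on $\Tt$, and $\delta_0=\delta_n=1$.

\begin{lemma}
\label{lemma:minor}
Let $T=Q^*DQ\in\Tt$, with $Q$ any orthogonal matrix, and let $1\le k\le n$.
Then $\delta_k(T)=(\det Q_{[k]})^2$.
If $T$ is unreduced, this number is not zero.
\end{lemma}

\begin{proof}
Let $X$ be the $n\times k$ matrix with columns $e_1,\ldots,e_k$,
so that $M_{[k]}=X^*MX$, and let $C=\diag(p_k(d_1),\ldots,p_k(d_k))$.
Since $p_k$ vanishes at $d_{k+1},\ldots,d_n$, we have $p_k(D)=XCX^*$.
Therefore
\begin{equation}
\label{eq:factor}
p_k(T)\,X=Q^*X\,C\,Q_{[k]}.
\end{equation}
Multiplying on the left by $X^*$ gives $(p_k(T))_{[k]}=(Q_{[k]})^*\,C\,Q_{[k]}$,
and the first claim follows by taking determinants.

If $T$ is unreduced and the last nonzero coordinate of a vector $v$
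is in position $m<n$, then that of $(T-d_jI)v$ is in position $m+1$.
Hence, for $i\le k$, the last nonzero coordinate of $p_k(T)e_i$
is in position $i+n-k$.
The left side of \eqref{eq:factor} thus has rank $k$,
and so does its factor $Q_{[k]}$.
\end{proof}

\section{The charts}

Given $\pi\in S_n$, we take $d_i=\lambda_{\pi(i)}$ and
$D=\Lambda^\pi=\diag(d_1,\ldots,d_n)$,
and leave the dependence of $D$, $p_k$ and $\delta_k$ on $\pi$ implicit.
The two definitions in this section are those of \cite{LST}.

\begin{defin}
The set $\Up$ consists of all $T\in\TL$ that can be written as $Q^*DQ$
with $Q$ orthogonal and $LU$-positive.
\end{defin}

Let $\Wp\subset\Tt$ be the open set on which $\delta_1,\ldots,\delta_n$ are positive.

\begin{lemma}
\label{lemma:domains}
\begin{enumerate}[(a)]
\item $\Up=\TL\cap\Wp$. In particular, $\Up$ is open in $\TL$.
\item Let $T=T_1\oplus\cdots\oplus T_m\in\TL$ with unreduced blocks $T_i$.
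If $d_1,\ldots,d_n$ lists first the eigenvalues of $T_1$,
then those of $T_2$, and so on, then $T\in\Up$.
In particular, the sets $\Up$ cover $\TL$,
and an unreduced matrix of $\TL$ lies in all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inclusion $\Up\subset\Wp$ follows from Lemma \ref{lemma:minor}.
Conversely, if $T=Q^*DQ\in\TL\cap\Wp$ with $Q$ orthogonal,
the same lemma shows that the leading minors of $Q$ are nonzero.
Changing signs of rows of $Q$, from top to bottom,
makes them positive and does not alter $Q^*DQ$.

(b) Diagonalizing block by block, write $T=Q^*DQ$
with $Q=Q_1\oplus\cdots\oplus Q_m$ orthogonal.
A leading minor of $Q$ is a product of leading minors of the $Q_i$,
and these are nonzero by Lemma \ref{lemma:minor} applied to the $T_i$.
Hence $T\in\Wp$.
\end{proof}

For $\beta\in\RR^{n-1}$, let $B(\beta)$ be the lower bidiagonal matrix
with diagonal $d_1,\ldots,d_n$ and subdiagonal $\beta$.
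For lower unipotent $L$, the equation $DL=LB(\beta)$ says that
$(d_i-d_j)L_{ij}=\beta_jL_{i,j+1}$ for $j<i$.
It therefore has exactly one solution $L(\beta)$, namely
\begin{equation}
\label{eq:L}
L(\beta)_{ij}=\prod_{j\le m<i}\frac{\beta_m}{d_i-d_m},\qquad j\le i.
\end{equation}

\begin{defin}
For $\beta\in\RR^{n-1}$, put $\phi_\pi(\beta)=Q^*DQ$,
where $L(\beta)=QR$ is the $QR$ factorization.
For $T\in\Up$, write $T=Q^*DQ$ with $Q=LU$ orthogonal and $LU$-positive,
and let $\psi_\pi(T)$ be the subdiagonal of $L^{-1}DL$.
The entries of $\psi_\pi(T)$ are the \emph{bidiagonal coordinates} of $T$.
\end{defin}

The proof below shows in passing that $\psi_\pi(T)$ does not depend on a choice of $Q$.

\begin{theo}
\label{theo:atlas}
The set $\TL$ is a smooth submanifold of $\Tt$ of dimension $n-1$,
and the sets $\Up$, $\pi\in S_n$, are open, dense and cover it.
Each $\phi_\pi$ is a diffeomorphism from $\RR^{n-1}$ onto $\Up$.
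Its inverse is $\psi_\pi$, and $\beta=\psi_\pi(T)$ is given by
\begin{equation}
\label{eq:chart}
\beta_k=b_k\,\frac{\sqrt{\delta_{k-1}(T)\,\delta_{k+1}(T)}}{\delta_k(T)},
\qquad 1\le k\le n-1.
\end{equation}
\end{theo}

\begin{proof}
Let $Q=LU$ be any orthogonal $LU$-positive matrix, and put
\[
T=Q^*DQ,\qquad B=L^{-1}DL=UTU^{-1}.
\]
Here $T$ is symmetric and $B$ is lower triangular with diagonal $D$.
Conjugation by $U$ or $U^{-1}$ preserves the property
of vanishing below the subdiagonal.
So $T$ is tridiagonal if and only if $B=B(\beta)$ for some $\beta$,
that is, if and only if $L=L(\beta)$ for some $\beta$.
In that case the $(k+1,k)$ entry of $BU=UT$ reads
$\beta_kU_{kk}=U_{k+1,k+1}b_k$, while
$U_{11}\cdots U_{kk}=\sqrt{\delta_k(T)}$ by Lemma \ref{lemma:minor}.
This is \eqref{eq:chart}; in particular $\psi_\pi$ is well defined.

The equations $Q=LU$ and $L=QU^{-1}$ are the same.
Starting from $\beta$ and the $QR$ factorization of $L=L(\beta)$,
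we thus get $\phi_\pi(\beta)\in\Up$ and $\psi_\pi(\phi_\pi(\beta))=\beta$.
Starting from $T\in\Up$ and the $LU$ factorization of $Q$,
we get $\phi_\pi(\psi_\pi(T))=T$.

By \eqref{eq:L}, $\phi_\pi:\RR^{n-1}\to\Tt$ is smooth.
The right side of \eqref{eq:chart} defines a smooth left inverse for it
on the open set $\Wp\subset\Tt$.
Hence $\phi_\pi$ is an immersion and a homeomorphism onto its image $\Up$.
By Lemma \ref{lemma:domains} these images form an open cover of $\TL$.
So $\TL$ is a submanifold and the maps $\phi_\pi$ are diffeomorphisms onto them.

Finally, any point of $\TL$ is $\phi_\sigma(\beta)$ for some $\sigma\in S_n$,
and so is a limit of matrices $\phi_\sigma(\beta')$ with all $\beta'_k\ne0$.
These are unreduced by \eqref{eq:chart},
and belong to every $\Up$ by Lemma \ref{lemma:domains}(b).
This proves density.
\end{proof}

To illustrate the formula, take $D=\diag(7,4,5)$, as in \cite{LST},
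and write $a_i=T_{ii}$. Then
\[
\delta_1=\frac{(a_1-4)(a_1-5)+b_1^2}{6},\qquad
\delta_2=\frac{b_1^2-(a_1-5)(a_2-5)}{2},
\]
and $\psi_\pi(T)=(b_1\sqrt{\delta_2}/\delta_1,\;b_2\sqrt{\delta_1}/\delta_2)$.
The reduced matrix with $a_1=a_2=11/2$, $a_3=5$, $b_1=3/2$, $b_2=0$
has $\delta_1=1/2$ and $\delta_2=1$, so its coordinates are $(3,0)$.

The next proposition gathers the remaining parts of Lemma 3.2,
together with Lemma 3.7 and Proposition 3.8, of \cite{LST}.

\begin{prop}
\begin{enumerate}[(a)]
\item The ratio $\beta_k/b_k$ extends to a smooth positive function on $\Up$,
with value $1$ at $\Lambda^\pi$.
\item If $E$ is diagonal with diagonal entries $\pm1$, then $T\mapsto ETE$
preserves $\Up$ and these ratios, and multiplies $\beta_k$ by $E_{kk}E_{k+1,k+1}$.
\item The hypothesis on $d_1,\ldots,d_n$ in Lemma \ref{lemma:domains}(b)
is also necessary for $T\in\Up$.
\end{enumerate}
\end{prop}

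\begin{proof}
Item (a) is \eqref{eq:chart}.
For (b), $p_k(ETE)=Ep_k(T)E$ gives $\delta_k(ETE)=\delta_k(T)$.
For (c), if $b_k=0$ then $(p_k(T))_{[k]}=p_k(T_{[k]})$.
This matrix is invertible only if $T_{[k]}$ has no eigenvalue among
$d_{k+1},\ldots,d_n$, and then its eigenvalues are $d_1,\ldots,d_k$.
\end{proof}

The inverse spectral theorem for Jacobi matrices (all $b_k>0$)
with spectrum $\Lambda$ now comes after the atlas instead of before it.
By \eqref{eq:chart}, these matrices correspond to the vectors $\beta$
with positive entries.
Their norming constants $w_i=|Q_{i1}|$, listed in the order of the $d_i$,
form a unit vector proportional to the absolute values
of the first column of $L(\beta)$.
By \eqref{eq:L}, $w_{k+1}/w_k$ is a fixed positive multiple of $\beta_k$.
So $T\mapsto w$ is a diffeomorphism onto the positive orthant of the unit sphere.

\section{$QR$ steps and Toda flows}

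Let $f$ be a real function on the spectrum of $\Lambda$, without zeros.
For $T\in\TL$, take the $QR$ factorization $f(T)=ZR$ and put
\[
F(T)=Z^*TZ=RTR^{-1}.
\]
This matrix is symmetric and vanishes below the subdiagonal, so it lies in $\TL$.
The following is the formula in Proposition 4.1 of \cite{LST}.

\begin{prop}
The map $F$ takes $\Up$ to itself
and multiplies $\beta_k$ by $|f(d_{k+1})/f(d_k)|$.
\end{prop}

\begin{proof}
If $T=Q^*DQ$, then $F(T)=(QZ)^*D(QZ)$ and $QZ=f(D)QR^{-1}$.
By Lemma \ref{lemma:minor}, $F$ multiplies $\sqrt{\delta_k}$ by
$\prod_{i\le k}|f(d_i)|/R_{ii}$.
It multiplies $b_k$ by $R_{k+1,k+1}/R_{kk}$.
In \eqref{eq:chart} the entries of $R$ cancel.
\end{proof}

Consider the Toda equation $T'=[T,\Pi_aT]$, where $\Pi_aT$ is the skew-symmetric
matrix that agrees with $T$ below the diagonal.
By Symes' formula (\cite{Symes}), its time $t$ map is $F$ for $f(x)=e^{tx}$.
Hence $\beta_k(t)=e^{(d_{k+1}-d_k)t}\beta_k(0)$, as found in \cite{LST}.

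\end{document}
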